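\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Alexandrov immersed minimal tori]{A short proof of the rotational symmetry of Alexandrov immersed minimal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of Brendle's theorem that Alexandrov immersed minimal tori in $S^3$ are surfaces of revolution. It rests on the fact that a subharmonic function on a torus is constant. The same proof covers mean convex tori of constant mean curvature.
\end{abstract}
\maketitle

\section{Introduction}

Shortly after proving the Lawson conjecture \cite{Brendle1}, Brendle \cite{Brendle2} extended his method from embedded tori to tori which bound an immersed three-manifold. The purpose of this note is to give a simpler proof of his result.

\begin{theorem}[Brendle \cite{Brendle2}]
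\label{main}
Let $F: \Sigma \to S^3$ be a minimal immersion of a torus. Suppose that $\Sigma$ is the boundary of a compact manifold $N$, and that $F$ is the restriction of an immersion $\bar{F}: N \to S^3$. Then $F$ is rotationally symmetric: there is a matrix $Q \in \mathfrak{so}(4)$ of rank $2$ with $Q \, F(x) \in dF(T_x \Sigma)$ for every $x \in \Sigma$.
\end{theorem}

The proof in \cite{Brendle2} lifts a family of tangent balls to $N$ and enlarges them as far as possible. Near a pair of contact points, the main calculation of \cite{Brendle1} yields a degenerate elliptic inequality for a function on $\Sigma \times \Sigma$. Bony's maximum principle and analytic continuation then finish the argument. Hauswirth, Kilian, and Schmidt \cite{HKS} found another proof, based on integrable systems, and an approach through holonomy was proposed in the preprint \cite{Anderson}. Zhao's recent spinorial proof of the Lawson conjecture \cite{Zhao} starts from an eigenvalue bound which fails for every minimal torus other than the Clifford torus, so it does not give Theorem \ref{main}.

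Our proof is given in Section \ref{minimal}. Let $\lambda$ be the positive principal curvature of $\Sigma$, and let $\rho$ be the distance from $\Sigma$ to its cut locus in $N$, measured along normal geodesics. We show that
\[w = \log \frac{\cot \rho}{\lambda}\]
is subharmonic on $\Sigma$, hence constant, and the symmetry follows in a few lines. The main observation concerns the chord joining two contact points of an inscribed ball. If its two ends move as mirror images of one another, then its \emph{direction} has vanishing differential and vanishing Laplacian. This takes the place of the calculation in \cite{Brendle1}. We need no lifting of balls, no estimate away from the contact points, no degenerate maximum principle, and no analytic continuation.

Several of the ideas are borrowed. The comparison with inscribed balls and the use of the reflection exchanging two contact points come from Andrews \cite{Andrews} and Brendle \cite{Brendle1}, and it was Brendle who compared the curvature of these balls with $\lambda$. Andrews, Langford, and McCoy \cite{ALM} treated the curvature of the largest inscribed ball as a viscosity subsolution; see also the survey \cite{Andrews2}. For embedded surfaces, the inequality in Lemma \ref{key} is a logarithmic form of Brendle's inequality from \cite{Brendle1}, whose parabolic counterpart appears in \cite{Brendle3}. What we add is its short derivation, and the reduction of Theorem \ref{main} to the subharmonicity of a function of the cut distance.

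In Section \ref{general} we carry the proof over to constant mean curvature. The resulting theorem is due to Andrews and Li \cite{Andrews-Li} for embedded tori; the general case is sketched in \cite{Brendle2} and is also proved in \cite{HKS}.

\begin{theorem}
\label{cmc}
Theorem \ref{main} remains true if $F$ has constant mean curvature, provided that $N$, with the metric pulled back by $\bar{F}$, has mean convex boundary.
\end{theorem}

\section{Proof of Theorem \ref{main}}
\label{minimal}

We may assume that $N$ is connected, and we give it the metric pulled back by $\bar{F}$. Let $\nu: \Sigma \to \mathbb{R}^4$ be the image under $d\bar{F}$ of the \emph{inward} unit normal, and let $g$ and $h = -\langle d\nu,dF \rangle$ be the two fundamental forms.

We begin with the usual coordinates on a minimal torus (cf. \cite{Lawson}). Conformally, $\Sigma$ is the quotient of $\mathbb{C}$ by a lattice. The Hopf differential is holomorphic, so it is a constant multiple of $dz^2$. The constant is nonzero, since a torus cannot have Gauss curvature $1$. After multiplying $z = x_1+ix_2$ by a complex number, we therefore have
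\[h = dx_1^2 - dx_2^2, \qquad g = \lambda^{-1} \, (dx_1^2+dx_2^2)\]
for a smooth function $\lambda > 0$ on $\Sigma$. In other words,
\begin{equation}
\label{weingarten}
\partial_1 \nu = -\lambda \, \partial_1 F, \qquad \partial_2 \nu = \lambda \, \partial_2 F.
\end{equation}
The Laplacian of $g$ satisfies
\begin{equation}
\label{laplace}
\Delta F = -2F, \qquad \Delta \nu = -2\lambda^2 \, \nu, \qquad \Delta \log \lambda = 2-2\lambda^2.
\end{equation}
The first two are the standard equations for a minimal surface in $S^3$ and its normal. The third is the Gauss equation, because $g$ has curvature $\frac{1}{2} \, \Delta \log \lambda$. Our aim is to prove that $\partial_1 \lambda = 0$.

Let $t \mapsto E(x,t)$ be the unit speed geodesic in $N$ which leaves $\Sigma$ orthogonally at $x$, followed for as long as it does not return to $\Sigma$. Then
\begin{equation}
\label{normal}
\bar{F}(E(x,t)) = \cos t \, F(x) + \sin t \, \nu(x).
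\end{equation}
Put $\tau = \operatorname{arccot} \lambda \in (0,\frac{\pi}{2})$. By (\ref{weingarten}) and (\ref{normal}), the differential of $E$ is invertible for $t < \tau(x)$, and $\partial_1 E = 0$ for $t = \tau(x)$. The cut distance is
\[\rho(x) = \max \{t: d_N(E(x,t),\Sigma) = t\}.\]
A normal geodesic minimizes the distance from $\Sigma$ for a short time, and never beyond its first focal point, so $0 < \rho \leq \tau$. Thus $w = \log(\lambda^{-1} \cot \rho)$ is nonnegative, and it vanishes exactly where $\rho = \tau$.

Every shortest path from $\Sigma$ to a point of $N$ is an unbroken normal geodesic. This has the following familiar consequence:
\begin{itemize}
\item[$(*)$] If a path of length $t$ joins a point $y \in \Sigma \setminus \{x\}$ to $E(x,t)$, then $\rho(x) \leq t$.
\end{itemize}
Indeed, if $\rho(x) > t$, we could continue this path along $E(x,\cdot)$ to a longer shortest path. That path would be the geodesic $E(x,\cdot)$ itself, forcing $y=x$. The next lemma is also classical, and we recall its proof.

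\begin{lemma}
\label{cut}
The function $\rho$ is continuous. If $\rho(p) < \tau(p)$, then $E(p,\rho(p)) = E(q,\rho(p))$ for some $q \in \Sigma \setminus \{p\}$.
\end{lemma}

\textbf{Proof.}
Suppose that $p_m \to p$ and $\rho(p_m) \to r$. Limits of shortest paths are shortest paths, so $r \leq \rho(p) \leq \tau(p)$. We must show that $r = \rho(p)$, and we may assume that $r < \tau(p)$. Choose $t_m$ slightly larger than $\rho(p_m)$, with $t_m \to r$. Then $E(p_m,t_m) = E(q_m,s_m)$ for some $q_m \in \Sigma$, where $s_m < t_m$ is the distance of this point from $\Sigma$. We have $s_m \to r$ and, along a subsequence, $q_m \to q$. Hence $E(p,r) = E(q,r)$. Since $E$ is injective near $(p,r)$, we have $q \neq p$, and $(*)$ gives $r = \rho(p)$. This proves continuity. The constant sequence $p_m = p$ gives the second statement. \\

For $x,y \in \Sigma$ with $F(x) \neq F(y)$, let
\[k(x,y) = \frac{2 \, \langle \nu(x),F(y)-F(x) \rangle}{|F(y)-F(x)|^2} = \frac{\langle \nu(x),F(y) \rangle}{1 - \langle F(x),F(y) \rangle}.\]
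For $0<t<\pi$, the equation $k(x,y) = \cot t$ says precisely that $F(y)$ lies at spherical distance $t$ from $\cos t \, F(x) + \sin t \, \nu(x)$.

\begin{lemma}
\label{support}
Let $p$ and $q$ be as in Lemma \ref{cut}. Then $F(p) \neq F(q)$, and $k(x,y) \leq \cot \rho(x)$ for all $(x,y)$ near $(p,q)$, with equality at $(p,q)$.
\end{lemma}

\textbf{Proof.}
Let $r = \rho(p)$ and $o = E(p,r) = E(q,r)$. The two normal geodesics reach $o$ with different velocities, so their images are different great circle arcs of length $r < \frac{\pi}{2}$ ending at $\bar{F}(o)$. Hence $F(p) \neq F(q)$ and $k(p,q) = \cot r$.

For $(x,y)$ near $(p,q)$, write $k(x,y) = \cot t$ with $t$ near $r$. The shortest arc in $S^3$ from $F(y)$ to $\bar{F}(E(x,t))$ has length $t$, and its initial velocity is close to $\nu(q)$. The geodesic $E(q,\cdot)$ leaves $\Sigma$ transversally and stays in the interior of $N$ on $(0,r]$. So the geodesic in $N$ which starts at $y$ with the velocity of that arc exists up to time $t$, and ends near $o$. Its endpoint has the same image as $E(x,t)$ under $\bar{F}$. As $\bar{F}$ is injective near $o$, the endpoint is $E(x,t)$. Now $(*)$ gives $\rho(x) \leq t$. \\

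We come to the main step.

\begin{lemma}
\label{key}
Suppose that $w(p) > 0$. Then there is a smooth function $f \leq w$, defined near $p$, with $f(p) = w(p)$ and $\Delta f(p) \geq 0$. Moreover, if $f$ has a local maximum at $p$, then $d\lambda(p) = 0$.
\end{lemma}

\textbf{Proof.}
Choose $q$ as in Lemma \ref{cut}, and let $R$ be the linear reflection of $\mathbb{R}^4$ which exchanges $F(p)$ and $F(q)$. It fixes the point $\bar{F}(E(p,\rho(p)))$, which is equidistant from them. By (\ref{normal}), $R$ also exchanges $\nu(p)$ and $\nu(q)$, and hence the two tangent planes. Let $L: T_p \Sigma \to T_q \Sigma$ be the resulting isometry. Using the exponential map of $(\Sigma,g)$, define
\[G = F \circ \exp_q \circ \, L \circ \exp_p^{-1}\]
near $p$. At $p$ we have $G = F(q)$, $dG = R \, dF$, and $\Delta G = (\Delta F)(q) = -2G$.

Write $G - F = \ell \, \xi$ with $\ell > 0$ and $|\xi| = 1$, and set
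\[u = \langle \nu,\xi \rangle, \qquad f = \log \frac{2u}{\ell \, \lambda}.\]
By Lemma \ref{support}, we have $0 < 2u/\ell \leq \cot \rho$ near $p$, with $2u/\ell = \cot \rho$ at $p$. So $f \leq w$ and $f(p) = w(p)$.

From now on everything is evaluated at $p$. Since $Rv = v - 2 \, \langle v,\xi \rangle \, \xi$,
\[d(\ell \, \xi) = -2 \, \langle dF,\xi \rangle \, \xi, \qquad \Delta (\ell \, \xi) = -2\ell \, \xi.\]
Both right hand sides are multiples of $\xi$. As $d\xi$ is orthogonal to $\xi$, the first equation gives
\[d\xi = 0, \qquad d\ell = -2 \, \langle dF,\xi \rangle.\]
Then $\langle \Delta \xi,\xi \rangle = -|d\xi|^2 = 0$, and the second equation gives
\[\Delta \xi = 0, \qquad \Delta \ell = -2\ell.\]
Thus $\xi$ may be treated as a constant vector in computing $du$ and $\Delta u$. By (\ref{weingarten}) and (\ref{laplace}),
\[|du| = \frac{\lambda}{2} \, |d\ell|, \qquad \Delta u = -2\lambda^2 \, u.\]
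In particular $\frac{\Delta u}{u} - \frac{\Delta \ell}{\ell} = 2 - 2\lambda^2 = \Delta \log \lambda$, so that
\begin{equation}
\label{identity}
\Delta f = \frac{|d\ell|^2}{\ell^2} - \frac{|du|^2}{u^2} = (1-e^{-2w}) \, \frac{|d\ell|^2}{\ell^2} \geq 0.
\end{equation}
If $f$ has a local maximum at $p$, then $\Delta f \leq 0$, and (\ref{identity}) forces $d\ell = 0$. Hence $du = 0$. Since also $df = 0$, we obtain $d\lambda = 0$. \\

\begin{lemma}
\label{constant}
The function $w$ is constant.
\end{lemma}

\textbf{Proof.}
At every point $p$, the continuous function $w$ is touched from below by a smooth function $f$ with $\Delta f(p) \geq 0$: use Lemma \ref{key} if $w(p) > 0$, and take $f=0$ if $w(p) = 0$. As is well known (cf. \cite{Calabi}), this makes $w$ subharmonic. Indeed, lift $w$ to $\mathbb{C}$, let $v$ be harmonic on a disk, and let $\varepsilon > 0$. If $w - v + \varepsilon \, |z|^2$ had an interior maximum at $p$, then $f - v + \varepsilon \, |z|^2$ would have a local maximum at $p$, although its Laplacian there is positive. Letting $\varepsilon \to 0$, we see that $w-v$ obeys the maximum principle. So $w$ is subharmonic on $\mathbb{C}$. Being doubly periodic, it attains its maximum, and is therefore constant. \\

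We can now show that $\partial_1 \lambda = 0$. \\

\textbf{Case 1:} The constant $w$ is positive. For every $p \in \Sigma$, the function $f$ of Lemma \ref{key} then has a local maximum at $p$. Hence $d\lambda = 0$ on $\Sigma$. \\

\textbf{Case 2:} The constant $w$ is zero, so that $\rho = \tau$. We use Jacobi's envelope argument. Let $c(x) = E(x,\tau(x))$. Since $\partial_1 E = 0$ at $(x,\tau(x))$, we have $|\partial_1 c| = |\partial_1 \tau|$. If $\partial_1 \lambda$ does not vanish identically, there is a segment in the $x_1$-direction, from $x$ to $x'$ say, along which $\tau$ strictly increases. Follow the normal geodesic from $x$ to $c(x)$, and then the image of this segment under $c$. This path has length
\[\tau(x) + (\tau(x') - \tau(x)) = \rho(x') = d_N(c(x'),\Sigma).\]
It is thus a shortest path from $\Sigma$, and so it is the normal geodesic from $x$. This gives $\rho(x) \geq \tau(x') > \tau(x)$, a contradiction. \\

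In both cases $\partial_1 \lambda = 0$, so the translations in $x_1$ preserve $g$ and $h$. A surface in $S^3$ is determined up to congruence by its fundamental forms. Hence there is a smooth family of matrices $T_s \in SO(4)$, with $T_0$ the identity, such that
\[F(x_1+s,x_2) = T_s \, F(x_1,x_2), \qquad \nu(x_1+s,x_2) = T_s \, \nu(x_1,x_2).\]
The matrix $Q = \frac{d}{ds} T_s \big|_{s=0} \in \mathfrak{so}(4)$ satisfies $Q \, F = \partial_1 F \neq 0$ and, by (\ref{weingarten}),
\[Q \, (\nu + \lambda F) = \partial_1 \nu + \lambda \, \partial_1 F = 0.\]
So $Q$ is neither zero nor invertible. The rank of an anti-symmetric matrix is even, so $Q$ has rank $2$. Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{cmc}}
\label{general}

Let $H \geq 0$ be the average of the principal curvatures with respect to the inward normal $\nu$. The Hopf differential is again holomorphic, and it is nonzero because a torus cannot have Gauss curvature $1+H^2$. So we may assume that $h - Hg = dx_1^2-dx_2^2$ and $g = \lambda^{-1} \, (dx_1^2+dx_2^2)$. The vector $\tilde{\nu} = \nu + HF$ satisfies (\ref{weingarten}) in place of $\nu$, and (\ref{laplace}) becomes
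\[\Delta F = -2F + 2H\nu, \qquad \Delta \tilde{\nu} = -2\lambda^2 \, \nu, \qquad \Delta \log \lambda = 2+2H^2-2\lambda^2.\]
The focal distance is now $\tau = \operatorname{arccot}(H+\lambda)$. Lemmas \ref{cut} and \ref{support} hold with the same proofs, and we put
\[w = \log \frac{\cot \rho - H}{\lambda} \geq 0.\]

To prove Lemma \ref{key} in this setting, define $G$, $\ell$, and $\xi$ as before, and let $u = \langle \tilde{\nu},\xi \rangle$ and $f = \log \frac{2u}{\ell \lambda}$. Since $\langle F,\xi \rangle = -\ell/2$, we have $2u/\ell = 2 \, \langle \nu,\xi \rangle/\ell - H$. So Lemma \ref{support} again gives $f \leq w$, with equality at $p$. At the point $p$, the relation (\ref{normal}) shows that $\nu(q) - \nu(p) = -(\cot \rho) \, \ell \, \xi$. Therefore
\[\Delta (\ell \, \xi) = -2 \, (1 + H \cot \rho) \, \ell \, \xi\]
is still a multiple of $\xi$. As before, we obtain $d\xi = 0$, $\Delta \xi = 0$, and $|du| = \frac{\lambda}{2} \, |d\ell|$. Using $\cot \rho = H + \lambda e^w$ and $\langle \nu,\xi \rangle = u + H\ell/2$, we find that
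\[\frac{\Delta \ell}{\ell} = -2 - 2H^2 - 2H\lambda \, e^w, \qquad \frac{\Delta u}{u} = -2\lambda^2 - 2H\lambda \, e^{-w}.\]
Hence (\ref{identity}) is replaced by
\[\Delta f = (1-e^{-2w}) \, \frac{|d\ell|^2}{\ell^2} + 4H\lambda \, \sinh w.\]
The additional term is nonnegative, so both statements of Lemma \ref{key} follow. Lemma \ref{constant} and the two cases after it are unchanged, and they give $\partial_1 \lambda = 0$. The resulting matrix $Q \in \mathfrak{so}(4)$ satisfies $Q \, F = \partial_1 F$ and annihilates the nonzero vector $\tilde{\nu} + \lambda F$, so it has rank $2$. This proves Theorem \ref{cmc}.

\end{document}
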